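\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\title[Failure of non-vanishing on varieties of Calabi--Yau type]
{Failure of non-vanishing for Cartier divisors on varieties of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
In every dimension at least five we construct a smooth rational variety with a
simple normal crossing anticanonical divisor, and a pseudo-effective Cartier
divisor on it which is not numerically equivalent to any effective
$\mathbb{R}$-divisor. Thus Hashizume's non-vanishing theorem for varieties of
Calabi--Yau type does not extend from log canonical divisors to arbitrary
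Cartier divisors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

All varieties are defined over $\mathbb{C}$.

\begin{defn}
A normal projective variety $X$ is said to be {\em of Calabi--Yau type} when it
carries a boundary $C$ with $(X,C)$ lc and $K_X+C\equiv0$. A divisor is
{\em num-effective} when its numerical class contains an effective
$\mathbb{R}$-divisor.
\end{defn}

Hashizume \cite{has} proved the non-vanishing conjecture for all lc pairs
$(X,\Delta)$ with $X$ of Calabi--Yau type. On such a variety the canonical
divisor can be cancelled against $C$, so one may suspect that the special shape
of $K_X+\Delta$ plays no role.

\begin{ques}\label{ques}
Is every pseudo-effective Cartier divisor on a variety of Calabi--Yau type
num-effective?
\end{ques}

Our main theorem gives a negative answer.

\begin{thm}\label{thmmain}
For every $n\geq5$ there are a smooth projective variety $X$ of dimension $n$, a
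reduced simple normal crossing divisor $C\sim-K_X$, and a pseudo-effective
Cartier divisor $D$ on $X$ which is not num-effective. Moreover, $D$ has no NQC
weak Zariski decomposition. We can arrange either of the following:
\begin{enumerate}
\item[(a)] $X$ is a $\mathbb{P}^1$-bundle over an abelian variety and $C$ is smooth;
\item[(b)] $X$ is rational and $C$ has a zero-dimensional stratum.
\end{enumerate}

For every $n\geq7$ there is also a pair $(X,C)$ as in {\rm (b)} with a Cartier
divisor which lies in the closed movable cone and is not num-effective.
\end{thm}

We compare this with what is known in the positive direction.
\begin{itemize}
\item The recent preprint \cite{oai-abundance} proves abundance and non-vanishing
for canonical divisors in all dimensions, with no assumption on the variety.
\item By the preprint \cite{oai-generalised}, nef $\mathbb{Q}$-divisors on klt
Calabi--Yau pairs are numerically semi-ample. For rationally connected pairs,
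Xu \cite{xu} derives semi-ampleness, and the cone conjecture, from the existence
of good minimal models.
\item For surfaces, a positive answer to Question \ref{ques} follows from the work
of Han and Liu \cite{hanliu}.
\end{itemize}
In the negative direction, irrational classes give easy counterexamples, for
instance on the boundary of the nef cone of an abelian surface. Lesieutre
\cite{lesieutre} found an irrational pseudo-effective class with no weak Zariski
decomposition. The point of Theorem \ref{thmmain} is that the divisor is integral.

Our examples are projectivizations of sums of line bundles. Among such bundles
over abelian varieties, the dimension five cannot be lowered.

\begin{thm}\label{thmlow}
Let $L_0,\dots,L_r$ be line bundles on a smooth projective variety $Y$, and put
$X=\mathbb{P}(L_0\oplus\dots\oplus L_r)$. Assume that
\begin{enumerate}
\item $Y$ is of Calabi--Yau type and $\dim Y\leq2$, or
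\item $Y$ is an abelian variety and $\dim X\leq4$.
\end{enumerate}
Then every pseudo-effective $\mathbb{Q}$-divisor on $X$ is num-effective.
\end{thm}

These results are limited in scope and their proofs are elementary. They mark a
limit of the non-vanishing theorem, and they do not settle any of the main open
conjectures of the minimal model theory. They also fall short of a complete
answer to Question \ref{ques}, which we leave open in dimensions three and four.

The use of split projective bundles to turn a round cone on the base into an
irrational Zariski decomposition is due to Cutkosky \cite{cutkosky}, and was
developed by Nakayama \cite[Chapter IV]{nakayama}. We use two round cones which
cut a rational segment from opposite sides at the same irrational point. That a
system of semidefinite inequalities over $\mathbb{Q}$ may have real solutions but
no rational ones is familiar in convex algebraic geometry; see Scheiderer
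\cite{scheiderer}. The description of nef classes on our rational surface is a
variant of one due to de Fernex \cite{defernex}.

Section \ref{sec2} fixes notation and describes divisors on split projective
bundles. Theorems \ref{thmmain} and \ref{thmlow} are proved in Sections
\ref{sec3} and \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $N^1(X)$ for the real vector space of numerical classes of
$\mathbb{R}$-Cartier divisors, and we use additive notation for line bundles.

\begin{defn}[cf.~\cite{birkar}, \cite{hanli}]
An {\em NQC weak Zariski decomposition} of $D$ consists of a birational morphism
$f\colon W\to X$ from a smooth projective variety and a relation
$f^*D\equiv P+N$, where $N\geq0$ and $P$ is a non-negative real combination of
nef Cartier divisors.
\end{defn}

A num-effective divisor on a smooth variety has such a decomposition, with $P=0$.

\begin{say}[Rational coefficients]\label{sayrat}
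A non-empty polyhedron defined over $\mathbb{Q}$ has a rational point. Hence, if a
rational class is a non-negative real combination of finitely many integral
classes, it is also a non-negative rational combination of them. In particular,
a num-effective $\mathbb{Q}$-divisor on a smooth variety is numerically equivalent
to an effective $\mathbb{Q}$-divisor. Likewise, in an NQC weak Zariski
decomposition of a $\mathbb{Q}$-divisor we may take $P$ and $N$ rational.
\end{say}

\begin{say}[Split projective bundles]\label{saybundle}
Let $L_0,\dots,L_r$ be line bundles on a smooth projective variety $Y$, with
$r\geq1$. Let
$$\pi\colon X=\mathbb{P}(L_0\oplus\dots\oplus L_r)\to Y$$
be the bundle of one-dimensional quotients, and let $\xi$ be the tautological
divisor. Denote by $S_i$ the zero divisor of $\pi^*L_i\to\mathcal{O}_X(\xi)$. Then
$$S_i\sim\xi-\pi^*L_i\qquad\text{and}\qquad K_X+S_0+\dots+S_r\sim\pi^*K_Y.$$
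Locally over $Y$ the $S_i$ are the coordinate hyperplanes. So if $C_Y\sim-K_Y$ is a
reduced simple normal crossing divisor, then so is
$$C=\pi^*C_Y+S_0+\dots+S_r\sim-K_X.$$

Every $\mathbb{R}$-divisor $D$ on $X$ satisfies $D\equiv a\xi+\pi^*M$ for unique
$a\in\mathbb{R}$ and $M\in N^1(Y)$. We define
$$T(D)=\Bigl\{t\in\mathbb{R}_{\geq0}^{r+1}\ \Big|\ \sum_i t_i=a,\ \
M+\sum_i t_iL_i\text{ is pseudo-effective}\Bigr\}.$$
Clearly $T(D_1)+T(D_2)\subset T(D_1+D_2)$. Whenever $\sum_i t_i=a$ we have
\begin{equation}\label{eqdecomp}
D\equiv\sum_i t_iS_i+\pi^*\Bigl(M+\sum_i t_iL_i\Bigr).
\end{equation}
\end{say}

The next lemma is standard (cf.~\cite{cutkosky}, \cite[Chapter IV]{nakayama}).

\begin{lem}\label{lembundle}
We keep the notation of {\rm \ref{saybundle}}.
\begin{enumerate}
\item If $D$ is a num-effective $\mathbb{Q}$-divisor, then $T(D)$ has a rational point.
\item An $\mathbb{R}$-divisor $D$ is pseudo-effective if and only if $T(D)\neq\emptyset$.
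\end{enumerate}
\end{lem}

\begin{proof}
(1) By \ref{sayrat} we may assume that $D$ is an effective $\mathbb{Q}$-divisor.
Write $D\sim_{\mathbb{Q}}a\xi+\pi^*M$ with a $\mathbb{Q}$-divisor $M$. Then $a\geq0$,
and for sufficiently divisible $m>0$ we have
$$0\neq H^0(X,mD)=\bigoplus_{\substack{k_0+\dots+k_r=ma\\ k_i\geq0}}
H^0\Bigl(Y,\,mM+\sum_i k_iL_i\Bigr).$$
A non-zero summand gives the point $(k_0/m,\dots,k_r/m)$ of $T(D)$.

(2) If $T(D)\neq\emptyset$, then $D$ is pseudo-effective by \eqref{eqdecomp}.
Conversely, let the class of $D$ be a limit of classes of effective
$\mathbb{Q}$-divisors $D_j$, and pick a point of each $T(D_j)$ by (1). These points
form a bounded sequence. Any limit point lies in $T(D)$, because the
pseudo-effective cone of $Y$ is closed.
\end{proof}

The following two results are needed only for Theorem \ref{thmlow}. The first is a
special case of numerical non-vanishing for generalized lc surfaces.

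\begin{thm}[\cite{hanliu}]\label{thmhanliu}
Let $(Y,B)$ be a projective lc surface and let $P$ be a nef $\mathbb{Q}$-Cartier
$\mathbb{Q}$-divisor on $Y$. If $K_Y+B+P$ is pseudo-effective, then it is
num-effective.
\end{thm}

\begin{thm}[cf.~{\cite[Chapters 2--4]{bl}}]\label{thmabelian}
A class on an abelian variety is pseudo-effective if and only if it is nef, and
this holds if and only if its Hermitian form is positive semidefinite. A rational
class with this property is num-effective.
\end{thm}

\section{Proof of Theorem \ref{thmmain}}\label{sec3}

We first strengthen Lemma \ref{lembundle} (1) for $\mathbb{P}^1$-bundles.

\begin{lem}\label{lemzariski}
In the situation of {\rm \ref{saybundle}}, assume that $r=1$. If a
$\mathbb{Q}$-divisor $D$ on $X$ has an NQC weak Zariski decomposition, then $T(D)$
has a rational point.
\end{lem}

\begin{proof}
By \ref{sayrat} we have $f^*D\equiv P+N$ with $\mathbb{Q}$-divisors $P$ nef and
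$N\geq0$. Since $X$ is smooth, $f_*$ is defined on numerical classes, and
$D\equiv f_*P+f_*N$. The set $T(f_*N)$ has a rational point by Lemma
\ref{lembundle}. It therefore suffices to find a rational point of $T(f_*P)$.

Write $f_*P\equiv a\xi+\pi^*M$. The number $a$ is rational, and $a\geq0$ because
$f_*P$ is pseudo-effective. Let $H$ be ample on $W$ and let $\epsilon>0$ be
rational. Then $P+\epsilon H$ is $\mathbb{Q}$-linearly equivalent to an effective
divisor which does not contain the strict transform of $S_1$. Hence
$f_*(P+\epsilon H)|_{S_1}$ is pseudo-effective, and so is its limit $f_*P|_{S_1}$.
Under the isomorphism $S_1\simeq Y$ we have $\xi|_{S_1}=L_0$. Thus $M+aL_0$ is
pseudo-effective, that is, $(a,0)\in T(f_*P)$.
\end{proof}

Next we construct the surfaces from which the base will be built.

\begin{lem}\label{lemsurface}
There are a smooth projective surface $Z$, a reduced simple normal crossing
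divisor $C_Z\sim-K_Z$, and Cartier divisors $F_1$, $F_2$, $G$ on $Z$ such that
\begin{enumerate}
\item[(i)] $F_1^2=F_2^2=F_1\cdot G=F_2\cdot G=0$, $F_1\cdot F_2=1$ and $G^2=-2$, and
\item[(ii)] in the real span $V$ of $F_1$, $F_2$, $G$, both the nef classes and
the pseudo-effective classes form the cone
$$Q=\{x\in V\mid x^2\geq0,\ x\cdot(F_1+F_2)\geq0\}.$$
\end{enumerate}
We can take $Z$ abelian with $C_Z=0$. We can also take $Z$ rational with $C_Z$ a
cycle of two smooth rational curves.
\end{lem}

\begin{proof}
For the abelian case let $Z=E\times E$ with $E$ an elliptic curve. Let $F_1$ and
$F_2$ be fibers of the two projections, and let $G$ be the diagonal minus
$F_1+F_2$. Then (i) is immediate, and (ii) follows from Theorem \ref{thmabelian}.

For the rational case let $Z_0\to\mathbb{P}^2$ be the blow-up of ten very general
smooth points of an irreducible nodal cubic. Let $e_1,\dots,e_{10}$ be the
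exceptional curves and let $\Gamma$ be the strict transform of the cubic. Then
$\Gamma\sim-K_{Z_0}$, $\Gamma^2=-1$ and $\Gamma\cdot e_i=1$. The divisors
$$F_1=\Gamma+e_1,\qquad F_2=\Gamma+e_2,\qquad G=e_3-e_4$$
satisfy (i) and are orthogonal to $\Gamma$.

We claim that every curve $R\neq\Gamma$ on $Z_0$ meets $\Gamma$. Write
$R\sim dH-\sum m_ie_i$, where $H$ is the pullback of a line. If $R$ is disjoint
from $\Gamma$, then $3d=\sum m_i$, so some $m_i$ is non-zero, and $R|_\Gamma$ is
trivial in ${\rm Pic}^0(\Gamma)\simeq\mathbb{C}^*$. For fixed $d$ and $m_i$ this is
a proper closed condition on the ten points. The claim follows since the points
are very general. By adjunction, every curve $R\neq\Gamma$ with $R^2<0$ is then a
$(-1)$-curve, and $R\cdot\Gamma=1$.

Let $\mathcal{P}\subset N^1(Z_0)$ be the closed positive cone. By the Hodge index
theorem any two of its elements have non-negative product. It contains every
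effective class of non-negative square. In particular it contains $F_1+F_2$, and
hence $Q$. Take $x\in Q$ and a curve $R$.
\begin{itemize}
\item If $R=\Gamma$, then $x\cdot R=0$.
\item If $R^2\geq0$, then $R\in\mathcal{P}$ and $x\cdot R\geq0$.
\item If $R$ is a $(-1)$-curve, then $(R+\Gamma)^2=0$. So $R+\Gamma\in\mathcal{P}$
and $x\cdot R=x\cdot(R+\Gamma)\geq0$.
\end{itemize}
Thus every class in $Q$ is nef. It follows that a pseudo-effective class $y\in V$
satisfies $y\cdot x\geq0$ for all $x\in Q$. The form on $V$ has signature $(1,2)$,
so $Q$ is self-dual and $y\in Q$. This proves (ii) on $Z_0$.

Finally let $Z\to Z_0$ be the blow-up of the node of $\Gamma$, and let $C_Z$ be the
reduced preimage of $\Gamma$. Then $C_Z\sim-K_Z$ is a cycle of two smooth rational
curves. Pulling back $F_1$, $F_2$ and $G$ preserves (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The construction has three steps.

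\begin{step}\label{step1}
We construct a base $Y$ and a rational segment in $N^1(Y)$ whose only
pseudo-effective point is irrational.

Take $Z$ as in Lemma \ref{lemsurface} and an integer $k\geq0$, and set
$Y=Z\times Z\times B$. If $Z$ is abelian, let $B$ be an abelian variety of
dimension $k$ with zero boundary. If $Z$ is rational, let $B=\mathbb{P}^k$ with its
toric boundary. Let $C_Y$ be the sum of the pullbacks of the boundaries of the
three factors. It is a reduced simple normal crossing divisor with $C_Y\sim-K_Y$.
It is zero in the abelian case, and it has a zero-dimensional stratum in the
rational case.

For $t\in[1,2]$ put
$$x_t=F_1+2F_2+tG,\qquad y_t=(t+1)F_1+(t-1)F_2+G.$$
Then
\begin{align*}
x_t^2&=4-2t^2, & x_t\cdot(F_1+F_2)&=3,\\
y_t^2&=2t^2-4, & y_t\cdot(F_1+F_2)&=2t.
\end{align*}
By Lemma \ref{lemsurface}, $x_t$ is pseudo-effective exactly when $t\leq\sqrt2$,
and $y_t$ is pseudo-effective exactly when $t\geq\sqrt2$. Both are nef when
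$t=\sqrt2$. Let $p_1,p_2\colon Y\to Z$ be the projections and define
$$N_t=p_1^*x_t+p_2^*y_t.$$
If $N_t$ is pseudo-effective, then so are its restrictions to very general
translates of the first two factors. These restrictions are $x_t$ and $y_t$.
Therefore
\begin{equation}\label{eqpoint}
N_t\text{ is pseudo-effective if and only if }t=\sqrt2,
\end{equation}
and $N_{\sqrt2}$ is nef.
\end{step}

\begin{step}\label{step2}
We prove the assertions for $n\geq5$.

Take $k=n-5$. Let $L_0$ and $L_1$ be the line bundles of the Cartier divisors
$N_1$ and $N_2$. Let $X=\mathbb{P}(L_0\oplus L_1)$ and $C$ be as in
\ref{saybundle}, and put $D=\xi$. Then $\dim X=n$. In the abelian case $C$ is the
disjoint union of the sections $S_0$ and $S_1$, so (a) holds. In the rational case
(b) holds.

Since $(1-s)L_0+sL_1\equiv N_{1+s}$, we get from \eqref{eqpoint} that
$$T(D)=\{(2-\sqrt2,\ \sqrt2-1)\}.$$
This set is non-empty, so $D$ is pseudo-effective by Lemma \ref{lembundle} (2). It
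has no rational point. Hence $D$ is not num-effective by Lemma \ref{lembundle} (1),
and it has no NQC weak Zariski decomposition by Lemma \ref{lemzariski}.
\end{step}

\begin{step}\label{step3}
We construct the movable example for $n\geq7$.

Take $Z$ rational and $k=n-7$. Let $L_0=L_1$ be the line bundle of $N_1$, and let
$L_2=L_3$ be that of $N_2$. Then $X=\mathbb{P}(L_0\oplus L_1\oplus L_2\oplus L_3)$
has dimension $n$, and $(X,C)$ satisfies (b). By \eqref{eqpoint}, every point of
$T(\xi)$ has $t_2+t_3=\sqrt2-1$. So $\xi$ is not num-effective by Lemma
\ref{lembundle} (1).

On the other hand, \eqref{eqdecomp} gives
\begin{align*}
\xi&\equiv(2-\sqrt2)S_0+(\sqrt2-1)S_2+\pi^*N_{\sqrt2}.
\end{align*}
The divisors $S_0$ and $S_2$ are movable, because $S_0\sim S_1$ and $S_2\sim S_3$.
The last term is nef. Hence $\xi$ lies in the closed movable cone.
\end{step}

This completes the proof.
\end{proof}

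\section{Proof of Theorem \ref{thmlow}}\label{sec4}

We show that the phenomenon of \eqref{eqpoint} cannot occur on a surface or on an
abelian threefold.

\begin{lem}\label{lemratsurface}
Let $Y$ be a smooth projective surface, let $\Sigma\subset\mathbb{R}^m$ be a
rational polytope, and let $\lambda\colon\mathbb{R}^m\to N^1(Y)$ be an affine map
defined over $\mathbb{Q}$. If $\lambda(x)$ is pseudo-effective for some
$x\in\Sigma$, then the same is true for some rational point of $\Sigma$.
\end{lem}

\begin{proof}
Let $A$ be the smallest rational affine subspace containing $x$. Any rational
affine function vanishing at $x$ vanishes on $A$. So $\Sigma$ contains a
neighborhood of $x$ in $A$. It suffices to find a non-empty open subset of this
neighborhood on which $\lambda$ is pseudo-effective.

Let $\lambda(x)=P+\sum c_jR_j$ be the Zariski decomposition. Thus $P$ is nef,
$c_j>0$, $P\cdot R_j=0$, and the curves $R_j$ have a negative definite intersection
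matrix. For $y\in A$ write
$$\lambda(y)=P(y)+\sum c_j(y)R_j\qquad\text{with}\qquad P(y)\cdot R_j=0.$$
The maps $P(y)$ and $c_j(y)$ are affine and defined over $\mathbb{Q}$, and
$c_j(y)>0$ near $x$. So we only need $P(y)$ to be pseudo-effective.

If $P=0$, then $P(y)=0$ on $A$. If $P^2>0$, then $P(y)$ is big near $x$. From now on
assume that $P\neq0$ and $P^2=0$, and put $q(y)=P(y)^2$.

Suppose that $P\cdot P(y)$ is not identically zero on $A$. Then $dq\neq0$ at $x$, so
$q>0$ on an open set whose closure contains $x$. Near $x$ the class $P(y)$ has
positive degree with respect to an ample divisor. Hence $P(y)$ is big at the points
of this open set which are close to $x$.

Suppose instead that $P\cdot P(y)=0$ on $A$. Then $x$ is a critical point of the
rational quadratic function $q$. The critical locus of $q$ is a rational affine
subspace, so it equals $A$, and $q=0$ on $A$. By the Hodge index theorem
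$P(y)=c(y)P$ for an affine function $c$ with $c(x)=1$. Hence $P(y)$ is nef near $x$.
\end{proof}

\begin{lem}\label{lemratabelian}
Let $M$ and $L$ be rational classes on an abelian threefold $Y$. If $M+\tau L$ is
pseudo-effective for an irrational number $\tau$, then $M+tL$ is pseudo-effective
for all $t$ in an interval of positive length containing $\tau$.
\end{lem}

\begin{proof}
Fix an ample divisor $H$ and put $c_j(t)=(M+tL)^j\cdot H^{3-j}$ for $j=1,2,3$. This
is a polynomial over $\mathbb{Q}$ of degree at most $j$. Up to a positive constant,
it is the $j$-th elementary symmetric function of the eigenvalues of the Hermitian
form of $M+tL$ with respect to that of $H$. By Theorem \ref{thmabelian}, $M+tL$ is
pseudo-effective if and only if $c_j(t)\geq0$ for all $j$.

The minimal polynomial of $\tau$, if it exists, has degree at least two. So a
non-zero rational polynomial of degree at most three has at most a simple zero at
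$\tau$. Consequently, if $c_j(\tau)=0$, then $c_j\geq0$ on at least one side of
$\tau$.

Let $\rho$ be the rank of the Hermitian form of $M+\tau L$. Then $c_j(\tau)>0$ for
$j\leq\rho$. This settles the cases $\rho=3$ and $\rho=2$. If $\rho=1$, the
determinant $c_3$ vanishes to order at least two at $\tau$. It is therefore
identically zero, and we choose a side of $\tau$ on which $c_2\geq0$. If $\rho=0$,
then $M=L=0$ because $\tau$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlow}]
We first check that every pseudo-effective $\mathbb{Q}$-divisor on $Y$ is
num-effective. This is clear if $\dim Y\leq1$, and it is Theorem \ref{thmabelian} if
$Y$ is abelian. Let $Y$ be a surface with an lc pair $(Y,B)$ such that
$K_Y+B\equiv0$. The Zariski decomposition of a $\mathbb{Q}$-divisor is rational, and
its nef part $P\equiv K_Y+B+P$ is num-effective by Theorem \ref{thmhanliu}. In
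particular the theorem holds for $r=0$.

Now let $r\geq1$ and let $D\equiv a\xi+\pi^*M$ be a pseudo-effective
$\mathbb{Q}$-divisor on $X$. By Lemma \ref{lembundle}, $T(D)$ is non-empty. We claim
that it has a rational point.
\begin{itemize}
\item If $\dim Y\leq1$, then $T(D)$ is a rational polytope.
\item If $\dim Y=2$, we apply Lemma \ref{lemratsurface}.
\item Otherwise $Y$ is an abelian threefold and $r=1$. Let $(a-\tau,\tau)\in T(D)$.
If $\tau$ is irrational, then $0<\tau<a$, and we apply Lemma \ref{lemratabelian} to
$M+aL_0$ and $L_1-L_0$.
\end{itemize}
For a rational point $t\in T(D)$, the class $M+\sum t_iL_i$ is num-effective by the
first paragraph. Then $D$ is num-effective by \eqref{eqdecomp}.
\end{proof}

\begin{thebibliography}{OAI2}

\bibitem[B]{birkar} C.~Birkar, On existence of log minimal models and weak Zariski
decompositions, Math. Ann. {\bf 354} (2012), 787--799.

\bibitem[BL]{bl} C.~Birkenhake, H.~Lange, {\em Complex abelian varieties}, second
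edition, Springer, 2004.

\bibitem[C]{cutkosky} S.~D.~Cutkosky, Zariski decomposition of divisors on algebraic
varieties, Duke Math. J. {\bf 53} (1986), 149--156.

\bibitem[dF]{defernex} T.~de Fernex, On the Mori cone of blow-ups of the plane,
preprint (2010), arXiv:1001.5243.

\bibitem[HLi]{hanli} J.~Han, Z.~Li, Weak Zariski decompositions and log terminal
models for generalized pairs, Math. Z. {\bf 302} (2022), 707--741.

\bibitem[HLiu]{hanliu} J.~Han, W.~Liu, On numerical nonvanishing for generalized log
canonical pairs, Doc. Math. {\bf 25} (2020), 93--123.

\bibitem[H]{has} K.~Hashizume, Non-vanishing theorem for lc pairs admitting a
Calabi--Yau pair, arXiv preprint (2017).

\bibitem[L]{lesieutre} J.~Lesieutre, The diminished base locus is not always closed,
Compos. Math. {\bf 150} (2014), 1729--1741.

\bibitem[N]{nakayama} N.~Nakayama, {\em Zariski-decomposition and abundance}, MSJ
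Memoirs {\bf 14}, 2004.

\bibitem[OAI1]{oai-abundance} OpenAI, Log abundance in characteristic zero, preprint
(September 2026).

\bibitem[OAI2]{oai-generalised} OpenAI, Numerical semiampleness of nef adjoint
divisors, preprint (October 2026).

\bibitem[S]{scheiderer} C.~Scheiderer, Sums of squares of polynomials with rational
coefficients, J. Eur. Math. Soc. {\bf 18} (2016), 1495--1513.

\bibitem[X]{xu} F.~Xu, On the cone conjecture and boundedness of rationally connected
pairs, preprint (2026), arXiv:2612.18546.

\end{thebibliography}

\end{document}
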